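\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Stability of the Spin Liquid on a Lattice: an Upper Bound on the
$2p_F$ Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the susceptibility of a stable lattice spin liquid with a large
convex Fermi sea cannot diverge at $2p_F$. If the sea fills more than a
quarter of the Brillouin zone, the $2p_F$ line crosses one of its reciprocal
lattice images. Umklapp scattering at the crossing has the exact
renormalization group eigenvalue $6\sigma-2$, where $\sigma$ is the exponent
of the $2p_F$ vertex. Stability therefore requires $\sigma\le1/3$. The argument
uses only the scaling structure of the standard patch theory, so it holds for
any number of spin components and to all orders in the gauge interaction.
For $\sigma>1/3$ I sum the resonant umklapp processes and obtain the wave
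vector and temperature scale of the resulting density wave. It follows that in
a stable spin liquid $1/T_1T$ grows no faster than $T^{-1/3}$ and $1/T_2$ stays
finite. Finally, I derive the bound $\sigma\le13/18$ for systems without
umklapp, such as the half filled Landau level.
\end{abstract}
\maketitle

In this paper I ask how singular the magnetic response of a two dimensional
spin liquid with a Fermi surface can be. The fermions of this state interact
through a transverse gauge field. Their vertex at momentum transfer $2p_F$
grows as $\omega^{-\sigma}$ at low frequency, and the susceptibility at this
momentum contains a term proportional to $T^{2/3-2\sigma}$ \cite{IM,AIM}.
Two very different kinds of magnetism can result:

\begin{itemize}
\item If $\sigma<1/3$, the susceptibility is nonanalytic at $2p_F$ but finite.

\item If $\sigma>1/3$, it diverges as $T\to0$ along the whole $2p_F$ line.
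Ioffe and Millis \cite{IM} argued that this behavior survives over a finite
range of densities and interactions. They estimated $1/4<\sigma<3/4$ for the
physical number of spin components, $N=2$, and noted that $\sigma\approx2/3$
would explain the copper relaxation rate $1/T_1$ in
La$_{2-x}$Sr$_x$CuO$_4$.
\end{itemize}

The choice between them has been difficult because at $N=2$ there is no small
parameter. The first two orders of the $1/N$ expansion give $\sigma=0.25$ and
$0.35$ \cite{AIM}. Mross {\it et al.} \cite{Mross} obtained $\sigma$ to leading
order in a controlled expansion about a different gauge propagator. Esterlis
{\it et al.} \cite{Esterlis} solved numerically a large $N$ model in which
ladder diagrams are exact. In the present notation they found
$\sigma\approx0.19$ for one gauge field per two fermions. As this ratio is
raised, their solution reaches $\sigma=1/3$ and then gives way to a density
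wave. Instabilities at strong $2p_F$ enhancement have also been inferred from
ladder \cite{Kim} and one loop \cite{JianZhu} calculations. These results all
concern one pair of antipodal Fermi points and rely on an expansion or
truncation of the gauge interaction. The only general restriction known to me
is elementary: the local spin correlator, proportional to
$\tau^{2\sigma-7/3}$, cannot grow with time, so $\sigma\le7/6$.

Here I lower this bound to $\sigma\le1/3$ for a stable spin liquid on a lattice
near half filling, which excludes the second possibility as a phase. The idea
is to couple two {\it different} pairs of antipodal points. Their scaling
dimensions add, so the effect of the coupling can be found exactly without
solving either pair. Reasoning of this type is familiar from the Harris
criterion \cite{Harris} and from crossed arrays of Luttinger liquids
\cite{MKL}. The kinematics is also known: it has been used for umklapp
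\cite{umklapp}, susceptibility peaks \cite{Littlewood} and density wave
transitions \cite{Sykora} in Fermi liquids. I first derive the bound and then
describe what happens when it is violated.

Consider one band of lattice fermions with no background flux, described by
$H=\sum_{p\alpha}\epsilon(p)c^\dagger_{p\alpha}c_{p\alpha}+H_{gauge}+H_{int}$.
Here $H_{gauge}$ contains the transverse gauge field and its coupling to the
current, and
\begin{equation}
H_{int}=\frac12\int\frac{d^2q}{(2\pi)^2}
:\!\left[V(q)\,\rho_q\rho_{-q}+J(q)\,{\bf S}_q\cdot{\bf S}_{-q}\right]\!:
\label{Hint}
\end{equation}
is a short range interaction between the densities and spins. I write the spin
algebra for $N=2$; for other $N$ the Pauli matrices are replaced by $SU(N)$
generators. I take the Fermi sea $K$, of particles or of holes, to be
inversion symmetric and convex, with a smooth boundary of nonzero curvature.
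Energies are measured in units of the scale below which the gauge interaction
dominates. For a point $p$ on the Fermi line define the slowly varying fields
\begin{equation}
O^\mu_p=c^\dagger_{p}\,\sigma^\mu c_{-p},\qquad \mu=0,x,y,z,
\end{equation}
where $c_{\pm p}$ describes the fermions near $\pm p$ and $\sigma^0$ is the unit
matrix. These fields carry momentum near $2p$.

By a spin liquid I mean the usual patch fixed point
\cite{AIM,Polchinski,Lee,MS,Mross}, the one for which $\sigma$ is defined. I
assume two of its properties and nothing about the value of $\sigma$.

(i) {\it Independence.} A gauge fluctuation couples strongly only to the two
patches $\pm p$ whose tangent is parallel to its momentum. At the fixed point,
pairs of patches with nonparallel tangents are independent theories, and
averages factorize between them.

(ii) {\it Scaling.} Each pair is scale invariant. Tangential momentum, normal
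momentum and frequency scale as $\kappa$, $\kappa^2$ and $\kappa^3$, so the
space-time volume scales as $\kappa^{-6}$. If $O$ has dimension $\Delta$, its
connected $n$-point function in momentum space, with the conservation delta
function removed, is
\begin{equation}
C^{(n)}=\kappa^{\,n\Delta-6(n-1)}F_n,\qquad \kappa=T^{1/3},
\label{Cn}
\end{equation}
up to regular terms. The $F_n$ are functions of the scaled momenta and
frequencies, and are bounded at $T>0$ in the case $\Delta<3$ for which I need
them. The two point function depends on momentum through the distance $\delta$
from the $2p_F$ line:
\begin{equation}
\chi_p=T^{2/3-2\sigma}F_2\!\left(\frac{\delta}{T^{2/3}},\frac{\omega}{T}\right),
\qquad \Delta=4-3\sigma .
\label{chi}
\end{equation}

I take (\ref{chi}) as the definition of $\sigma$, so any anomalous dimension of
the fermion is included in it. For $\sigma>1/3$ the regular terms are
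negligible. In that case $F_2$ is positive and decays at large arguments,
because $\chi_p$ is a susceptibility with a finite $T\to0$ limit at nonzero
$\delta$ or $\omega$. The function is the same for all $\mu$, because the
fixed point allows separate spin rotations at $p$ and $-p$. The spin liquid is
{\it stable} if no weak short range interaction that respects the symmetries
changes this leading behavior, apart from shifting the Fermi line and
nonuniversal constants.

The stability analysis of Refs.~\cite{AIM,Polchinski} concerns the interaction
$WO_p^\dagger O_p$, whose four fermions belong to one pair of patches. Gauge
exchange enhances $W$ in the particle-hole channel but suppresses it in the
Cooper channel, with the net result $W\propto\omega^{4/3-1/N}$ at large $N$.
This is why a divergent susceptibility appeared compatible with stability.
A lattice, however, permits another process.

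To find it, note that the $2p_F$ line is the boundary of the region $2K$. Let
$K$ cover a fraction $\nu$ of the zone. I claim that {\it for $\nu>1/4$ this
line crosses one of its reciprocal lattice images at a nonzero angle}.
Minkowski's theorem says that an open convex set, symmetric about the origin
and with area exceeding four unit cells of a lattice, contains a nonzero
lattice vector. The area of $4K$ is $16\nu>4$ zones, so its interior contains a
reciprocal lattice vector $G\ne0$. The point $G/2$ is then interior to both
$2K$ and $2K+G$. Neither region contains the other, since they are distinct
translates, so their boundaries meet at some point
\begin{equation}
Q=2p_1=2p_2+G ,
\label{Q}
\end{equation}
with $p_1$ and $p_2$ on the Fermi line. If the outward normals at $p_1$ and
$p_2$ were equal, strict convexity would give $p_1=p_2$ and hence $G=0$. If
they were opposite, the common tangent would separate the two regions, which
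overlap. This proves the claim.

The pairs $\pm p_1$ and $\pm p_2$ are thus independent in the sense of (i), and
the distances $\delta_1,\delta_2$ from the two lines serve as coordinates near
$Q$. The condition $\nu>1/4$ holds over a wide range around half filling,
$\nu=1/2$, on any lattice. On the square lattice one may take
$p_{1,2}=(\pm\pi/2,\,p_y)$, $G=(2\pi,0)$ and $Q=(\pi,2p_y)$.

By (\ref{Q}), the fields $O_1\equiv O_{p_1}$ and $O_2\equiv O_{p_2}$ have the
same crystal momentum. The Hamiltonian may therefore contain
\begin{equation}
H_u=\int d^2r\left[u_c\,O_1^{0\dagger}O_2^0
+u_s\sum_{a=x,y,z}O_1^{a\dagger}O_2^a+{\rm h.c.}\right].
\label{Hu}
\end{equation}
This term is invariant under gauge transformations, spin rotations and lattice
translations. Inversion makes $u_c$ and $u_s$ real, and point group operations
at most relate equivalent crossings.

In fact (\ref{Hu}) is already present in (\ref{Hint}). The direct term has
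momentum transfer $Q$. The exchange term has transfer $p_1-p_2=G/2$, and is
brought to the form (\ref{Hu}) by the identities
$\delta_{\alpha\beta}\delta_{\gamma\eta}=
\frac12\sum_\mu\sigma^\mu_{\alpha\eta}\sigma^\mu_{\gamma\beta}$ and
$\sum_a\sigma^a_{\alpha\beta}\sigma^a_{\gamma\eta}=
2\delta_{\alpha\eta}\delta_{\gamma\beta}-\delta_{\alpha\beta}\delta_{\gamma\eta}$.
The bare amplitudes are
\begin{equation}
u_c=V(Q)-\tfrac12V(G/2)-\tfrac38J(G/2),\qquad
u_s=\tfrac14J(Q)-\tfrac12V(G/2)+\tfrac18J(G/2).
\end{equation}
An on-site repulsion $V(q)=U$ gives $u_c=-u_s=U/2$. Nearest neighbor exchange on
the square lattice, $J(q)=2J(\cos q_x+\cos q_y)$, gives $u_s=-J\sin^2p_y$.

I now calculate the effect of $H_u$, keeping the gauge interaction exact. Fix
$\mu$, let $u$ be the corresponding amplitude, and let $\chi_1,\chi_2$ be the
functions (\ref{chi}) of the two pairs. Near $Q$ the physical spin or density
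operator is proportional to $O_1+O_2$. To first order in $u$, the mixed
correlator $\langle O_1O_2^\dagger\rangle$ is $-u$ times the average of
$O_1O_2^\dagger\int O_1^\dagger O_2$ at the fixed point. By (i) this average is
the product of two exact two point functions. The diagonal correlators have no
first order correction, since $\langle O_j\rangle=0$. Hence
\begin{equation}
\chi=\chi_1+\chi_2-2u\,\chi_1\chi_2+O(u^2).
\label{first}
\end{equation}
The variables $\delta_1$ and $\delta_2$ are independent, so both can be of order
$T^{2/3}$. There the correction has relative size
\begin{equation}
g=|u|\,T^{2/3-2\sigma},\qquad\mbox{that is,}\qquad
\frac{dg}{d\ln(1/\kappa)}=(6\sigma-2)\,g .
\label{flow}
\end{equation}
The eigenvalue in (\ref{flow}) is exact, because the first order term in
(\ref{first}) contains all gauge corrections. For $\sigma>1/3$ the perturbation
is relevant, whatever its sign. This gives the main result:
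{\it a spin liquid with $\nu>1/4$ can be stable only if}
\begin{equation}
\sigma\le\frac13 .
\label{bound}
\end{equation}

Equation (\ref{first}) uses only property (i). It therefore also excludes a
logarithmic divergence at $\sigma=1/3$, and it would exclude a divergent $2p_F$
susceptibility even if the dynamical exponent differed from that in (ii). Nor
can the conclusion be avoided by starting from a strong bare interaction. A
system that approaches the fixed point as $T\to0$ is eventually a small
perturbation of it, and must then have $u_c=u_s=0$ exactly at every crossing.
This is fine tuning and does not describe a phase.

Since the Cooper channel is what suppresses $W$, it is useful to check directly
that nothing similar happens to $u$. The umklapp vertex has legs at $\pm p_1$
and $\pm p_2$, and one gauge line can join them in six ways. The two lines
joining $p_j$ to $-p_j$ are the particle-hole vertex corrections already
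contained in $\chi_j$. Each of the other four joins fermions with nonparallel
velocities. Their energies $\xi_1,\xi_2$ can then be used as integration
variables in place of the small gauge momentum $k$, with a finite Jacobian.
The one loop propagators \cite{AIM} obey, up to constants,
\begin{equation}
D(\omega,k)=\frac{1}{|\omega|/k+k^2}\le|\omega|^{-2/3},\qquad
|G(\omega,\xi)|=\frac{1}{(|\omega|^{4/3}+\xi^2)^{1/2}} .
\end{equation}
The contribution of frequencies below $\Omega$ to each of these four diagrams
is therefore bounded by a constant times
\begin{equation}
\int_0^\Omega\frac{d\omega}{\omega^{2/3}}
\left[\int_{-1}^{1}\frac{d\xi}{(\omega^{4/3}+\xi^2)^{1/2}}\right]^2
\sim\Omega^{1/3}\ln^2\Omega .
\end{equation}
This vanishes as $\Omega\to0$, so these diagrams contain no logarithmic
divergence and do not change (\ref{flow}). For $W$ all four velocities are
collinear, the change of variables is singular, and the Cooper logarithm
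appears.

What happens to a spin liquid with $\sigma>1/3$? This can be worked out in the
limit of small $u$ and $T$ at fixed $g$, because the crossing provides its own
small parameter. Each pair is correlated over a length $\kappa^{-2}$ along its
normal but only $\kappa^{-1}$ along its tangent. A mode that is soft for both
pairs extends over $\kappa^{-2}$ in both directions. It averages over about
$1/\kappa$ independent regions of each pair and is nearly Gaussian.

To make this precise, I keep the part of (\ref{Hu}) in which the transferred
momentum and frequency lie in the window
\begin{equation}
|\delta_1|,\,|\delta_2|\le\lambda^2,\qquad|\omega|\le\lambda^3,\qquad
\lambda=\kappa^{13/14}.
\label{window}
\end{equation}
Outside it at least one $\chi_j$ is $O(\lambda^{2-6\sigma})$, so
$u^2\chi_1\chi_2=O[g^2(\kappa/\lambda)^{6\sigma-2}]\to0$. The window thus
contains every mode for which the mixing is strong.

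Now expand $\langle O_iO_j^\dagger\rangle$ in $u$, factorize each term by (i),
and express the factors through the connected functions (\ref{Cn}). Every
contribution is a connected graph. Its $n_v$ vertices are exact connected
functions of one of the pairs. Its $n_e$ edges are factors of $u$, each joining
a vertex of pair 1 to a vertex of pair 2. There are $L=n_e-n_v+1$ loops.

A vertex with $n$ legs is $O(\kappa^{n(\Delta-6)+6})$, and the vertices have
$2n_e+2$ legs in total. Each edge gives $|u|=g\kappa^{6-2\Delta}$. Each loop
gives at most the volume of the window,
$T\sum_\omega\int d^2q=O(\lambda^7)$. The graph is therefore bounded by a
constant times
\begin{equation}
\left(g\kappa^{6-2\Delta}\right)^{n_e}
\kappa^{(2n_e+2)(\Delta-6)+6n_v}\,\lambda^{7L}
=g^{n_e}\,\kappa^{2\Delta-6}\left(\frac{\lambda^7}{\kappa^6}\right)^{L}
=g^{n_e}\,T^{2/3-2\sigma}\,T^{L/6}.
\label{count}
\end{equation}
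At every order in $g$, only trees survive as $T\to0$. Since
$\langle O_j\rangle=0$, each end of a tree must carry one of the two external
legs. The tree is thus a chain in which $\chi_1$ and $\chi_2$ alternate.
Summing the chains gives
\begin{equation}
\langle O_iO_j^\dagger\rangle=
\begin{pmatrix}\chi_1^{-1}&u\\ u&\chi_2^{-1}\end{pmatrix}^{-1}_{ij},
\qquad
\chi=\frac{\chi_1+\chi_2-2u\chi_1\chi_2}{1-u^2\chi_1\chi_2}.
\label{RPA}
\end{equation}
This is a random phase approximation built from the exact susceptibilities of
the strongly coupled patches, and (\ref{count}) shows that it is asymptotically
exact, term by term. No such simplification holds for $W$, whose loops range
over tangential momenta of order $\kappa$ and have the unsuppressed volume
$\kappa^6$.

A susceptibility matrix must be positive, which requires
$u^2\chi_1\chi_2<1$. Let $M_j$ be the maximum over $\delta_j$ of the static
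scaling function $F_2$ of pair $j$. Positivity fails at
\begin{equation}
T^*=\left(|u|\sqrt{M_1M_2}\right)^{3/(6\sigma-2)},
\label{Tstar}
\end{equation}
at a wave vector within a distance of order $(T^*)^{2/3}$ of $Q$. The channel
with the larger $|u|$ goes first. When the two pairs are related by a mirror,
as in the square lattice example, the unstable mode is $O_1+O_2$ for $u<0$ and
$O_1-O_2$ for $u>0$. A dominant $u_s<0$ thus produces an ordinary
incommensurate spin density wave. As usual in two dimensions, $T^*$ is then the
scale at which the spin correlation length starts to grow rapidly.

The ordered moment at $T=0$ follows from a product trial state with
$\langle O_j\rangle=m_j$, which is the tree approximation for the ordered
phase. An energy per unit area has dimension 6, so by (ii) the modulation of
pair $j$ costs $b_j|m_j|^{6/\Delta}$, with $b_j$ constant. The average of
(\ref{Hu}) factorizes, and the trial energy is
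\begin{equation}
E=b_1|m_1|^{6/\Delta}+b_2|m_2|^{6/\Delta}+2u\,{\rm Re}\,m_1^*m_2 .
\end{equation}
For $\sigma>1/3$ we have $6/\Delta>2$, so the last term dominates at small
$m_j$ and the minimum is at
\begin{equation}
|m_j|\propto|u|^{(4-3\sigma)/(6\sigma-2)}\propto(T^*)^{4/3-\sigma}.
\label{m}
\end{equation}
The energy gained is of order $\kappa^6$, evaluated at $T^*$, which is much
larger than the fluctuation energy $O(\lambda^7)$ of the modes in the window.

A weaker bound holds when there is no crossing, at low density or in the
continuum. Take any $Q_1$ on the $2p_F$ line. Since $Q_1$ is interior to $4K$,
the argument leading to (\ref{Q}) shows that the line meets its translate by
$-Q_1$ at some point $Q_2$. Then $Q_3=-Q_1-Q_2$ also lies on the line. No two
of these vectors are equal or opposite, since the third would then be zero or
twice a point of the line. They therefore belong to three independent pairs,
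and momentum conservation allows the coupling
$w\int d^2r\,O_1^0O_2^0O_3^0+{\rm h.c.}$

Averaging over pairs 2 and 3 at order $|w|^2$ gives pair 1 a retarded
interaction whose kernel is the product of their correlators
$C_2(r,\tau)C_3(r,\tau)$. In momentum space this is a convolution, dominated at
long times by the crossing point. With $\delta_2,\delta_3$ as integration
variables it factorizes:
\begin{equation}
\delta S=-\frac{|w|^2}{|\sin\theta|}\int d^2r\,d\tau\,d\tau'\,
f_2(\tau-\tau')f_3(\tau-\tau')\,O_1^\dagger(r,\tau)O_1(r,\tau'),\qquad
f_j(\tau)=\int\frac{d\delta}{2\pi}\,C_j(\delta,\tau).
\label{dS}
\end{equation}
Here $\theta$ is the crossing angle. The dependence of the kernel on the
external momentum is smooth and has been dropped.

The spectral representation gives $C_j(\delta,\tau)\ge0$, so there is no
cancellation in $f_j$. This function is the contribution of pair $j$ to the
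local correlator. For $\sigma>1/6$ it behaves as $|\tau|^{2\sigma-7/3}$, which
corresponds to dimension $2\Delta-1$. The short time part of (\ref{dS}) only
shifts $W$. In the long time tail the two fields are well separated and keep
their dimensions. The measure has dimension $-9$, so the eigenvalue of $|w|^2$
is $9-2\Delta-2(2\Delta-1)=18\sigma-13$. Thus {\it at any density, with or
without a lattice, stability requires}
\begin{equation}
\sigma\le\frac{13}{18}.
\label{bound2}
\end{equation}

For $\sigma<1/3$ neither $u$ nor $w$ is relevant. Values of $\sigma$ all the
way up to $1/3$ occur in the large $N$ models of Ref.~\cite{Esterlis}, so the
threshold in (\ref{bound}) is approached by known solutions.

These results restrict the interpretation of NMR experiments. The $2p_F$ line
contributes $1/T_1T\propto T^{1/3-2\sigma}$ when $\sigma>1/6$, and makes
$1/T_2\propto T^{1-2\sigma}$ diverge when $\sigma>1/2$ \cite{IM,AILM}. By
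(\ref{bound}), the low temperature behavior of a stable spin liquid near half
filling satisfies
\begin{equation}
\frac{1}{T_1T}=O(T^{-1/3}),\qquad\frac1{T_2}=O(1).
\end{equation}
The law $1/T_1T\propto1/T$ reported for La$_{2-x}$Sr$_x$CuO$_4$ between 100 and
500~K, and fitted in Ref.~\cite{IM} with $\sigma\approx2/3$, therefore cannot
be the asymptotic behavior of such a phase. It could still be an intermediate
regime above $T^*$. At $\sigma=2/3$ this requires
$|u|\sqrt{\chi_1\chi_2}<5^{-2/3}\approx0.34$ at 500~K. Equation (\ref{RPA})
with $u_s<0$ then predicts that on cooling the response at the crossings
$(\pi,2p_y)$ grows faster than on the rest of the line.

Let me state the limits of the argument. I have not calculated $\sigma$ at
$N=2$. If the isolated pair of patches has $\sigma>1/3$, the conclusion is that
the spin liquid is not a stable ground state at these fillings. Its instability
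may be hard to see near the threshold: $\sigma=0.35$ gives
$T^*\propto|u|^{30}$. The bounds (\ref{bound}) and (\ref{bound2}) follow from
properties (i) and (ii), which I take from the standard theory and have not
proved for a microscopic Hamiltonian. Equations (\ref{RPA}), (\ref{Tstar}) and
(\ref{m}) involve one more step, the restriction to the window
(\ref{window}). The omitted modes are weakly mixed, but I have not bounded
their effect to all orders. The two bounds do not depend on this step.

The spin gap of bilayer cuprates has been attributed to interplane exchange
dressed by two large $2p_F$ vertices \cite{IM}. The process (\ref{Hu}) is
dressed in the same way, with two directions of one plane in place of two
planes. In the regime $\sigma>1/3$ a single plane is thus already unstable, and
interplane pairing has to compete with the scale $T^*$.

The bound (\ref{bound2}) applies also to the half filled Landau level with
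screened Coulomb interaction, where it limits the growth of the $2p_F$ charge
response to $T^{-7/9}$. A weak periodic potential with wave vector
$2p_F<|G|<4p_F$ would supply the umklapp process in this system without Bragg
scattering single fermions across the Fermi line. By (\ref{flow}), whether its
effect at the crossing grows or dies out on cooling would show on which side of
$1/3$ the exponent lies.

\end{document}
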